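\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Lo}{\mathbb{L}}
\newcommand{\me}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\Large\bf Spacelike hypersurfaces and harmonic diffeomorphisms\\[2mm]
from manifolds of Euclidean type onto hyperbolic space.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\small{\bf Abstract.} For every $n\geq2$ we construct a harmonic
diffeomorphism onto $\Hy^n$ from a Hadamard manifold of bounded curvature which is
quasiconformal to $\R^n$, carries no nonconstant positive harmonic function, and has
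volume growth arbitrarily close to Euclidean. The source can be prescribed up to
bi-Lipschitz equivalence, as a rotationally symmetric space whose cone angle tends to
infinity as slowly as one wishes. For maps of polynomial growth this is sharp. The maps
are Gauss maps of constant mean curvature hypersurfaces of Minkowski space.}

\section{Introduction.}

Schoen asked whether two surfaces related by a harmonic diffeomorphism must be
quasiconformally equivalent (see \cite{S,ATW}), and Schoen and Yau conjectured that no
harmonic diffeomorphism takes $\C$ onto $\Hy^2$ \cite{SY}. Collin and Rosenberg found one
\cite{CR}. G\'alvez and Rosenberg then replaced $\Hy^2$ by any Hadamard surface with
$K\leq a<0$ \cite{GR}, and Mazet, Rodr\'{\i}guez and Rosenberg treated hyperbolic surfaces
of finite topology \cite{MRR}. These proofs depend on the conformal invariance of
harmonicity and on the parabolicity of Jenkins-Serrin graphs. Both are special to
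dimension two.

Here we show that the phenomenon occurs in every dimension. When $n\geq3$ the metric of
the source matters, and not only its conformal class, so we prescribe that metric up to
bi-Lipschitz equivalence. Let $P_f$ be $\R^n$ with the metric
$d\rho^2+f(\rho)^2d\theta^2$, where $f$ is convex and satisfies a mild regularity
condition. Euclidean space is the case $f'\equiv1$. We prove that {\it a Lipschitz harmonic
diffeomorphism onto $\Hy^n$, from a manifold bi-Lipschitz to $P_f$, exists if and only if
$f'$ is unbounded} (Theorems \ref{main} and \ref{converse}). The source we construct is a
Hadamard manifold of bounded curvature.

If $f'$ grows slowly, this manifold is quasiconformal to $\R^n$, has almost Euclidean
volume growth, and has no nonconstant positive harmonic function (Corollary \ref{type}).
So in every dimension Schoen's question has a negative answer among Hadamard manifolds of
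bounded curvature, and harmonic diffeomorphisms between such manifolds do not preserve
the Liouville property. For $n=2$ we obtain a short proof of the theorem of \cite{CR}.

Minimal graphs are replaced by spacelike hypersurfaces of constant mean curvature. Choi and
Treibergs used their Gauss maps to produce harmonic diffeomorphisms onto convex subsets of
$\Hy^n$ \cite{CT}, and Bonsante, Seppi and Smillie classified these hypersurfaces
\cite{BSS}. In dimension two, ideal polygons are obtained in this way from $\C$
\cite{HTTW}; see \cite{LLX} for punctured surfaces. Our task is to determine the intrinsic
geometry when the ideal vertices are dense. We add vertices in successive generations, as
in \cite{CR,GR}, and show that each vertex contributes one Euclidean half-space, with
uniform distortion. For that, we compare the hypersurface with an explicit graph along
its normal lines. This is inspired by the comparisons with level sets of cosmological time
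in \cite{ABBZ,B}.

We do not decide whether the flat space $\R^n$ itself, $n\geq3$, admits a harmonic
diffeomorphism onto $\Hy^n$. By Theorem \ref{converse}, such a map could not have
polynomial growth. Nor do we treat targets of variable curvature.

\section{Preliminaries.}

Let $\Lo=\R\times\R^n$, with points $X=(x_0,x)$ and metric $\me{X}{X}=-x_0^2+|x|^2$. We
write $e_0=(1,0)$, and $\Hy^n$ is the set of future unit timelike vectors. If $M$ is a
spacelike hypersurface, $g$ denotes its metric, $N:M\to\Hy^n$ its Gauss map, $S=dN$ its
shape operator and $H=\operatorname{tr}S$ its mean curvature. By the Codazzi equation the
tension field of $N$ is $\nabla H$. Thus $N$ is harmonic when $H$ is constant.

A {\it regular domain} is a nonempty open set $D\subseteq\Lo$ which is the intersection of
the futures of a family of null hyperplanes, not all parallel. We will use the following
known facts.

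\begin{teo}\label{known}
Let $D$ be a regular domain and $H>0$.
\begin{enumerate}
\item {\rm\cite{BSS}} There is an entire spacelike graph $M=\{x_0=\psi(x)\}$ of constant
mean curvature $H$ whose domain of dependence is $D$. In particular $M\subseteq D$, and
every causal line through a point of $D$ meets $M$.
\item {\rm\cite{CY,T}} $M$ is complete and $S\geq0$.
\item {\rm\cite{CT}} Either $S>0$ everywhere, or $M$ is invariant under the translations
along a spacelike line.
\end{enumerate}
\end{teo}

We say that a smooth function $f:[0,\infty)\to[0,\infty)$ is {\it admissible} if
$$
f(\rho)=\rho\ \mbox{ near }0,\qquad 0\leq 4ff''\leq (f')^2 .
$$
Let $P_f$ be $\R^n$ with the metric $d\rho^2+f(\rho)^2d\theta^2$, where $d\theta^2$ is
the metric of $\Sp^{n-1}$. If we put $R=f(\rho)$ and $\delta(R)=1/f'(\rho)$, this metric
becomes
\begin{equation}\label{model}
g_f=\delta(R)^2dR^2+R^2d\theta^2,\qquad\mbox{with}\quad 0\leq-R\,\delta'(R)\leq\delta(R)/4 .
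\end{equation}
So $\delta\leq1$ is nonincreasing, $R\,\delta(R)$ is increasing, and
$\delta(\lambda R)\geq\lambda^{-1/4}\delta(R)$ for $\lambda\geq1$.

Our bi-Lipschitz maps will be piecewise smooth. Suppose that a Riemannian manifold is
covered by a locally finite family of closed sets, and that a homeomorphism $\Phi$ onto
another Riemannian manifold agrees on each set with a map which is smooth near that set.
If, at the points of each set, the differential of this map multiplies lengths by a factor
in $[1/C,C]$, then $\Phi$ is $C$-bi-Lipschitz. Indeed, $\Phi$ and $\Phi^{-1}$ are locally
continuous selections from finitely many smooth maps, and the bounds can be integrated
along curves.

For quadratic forms, $A\approx B$ means that $B/C\leq A\leq CB$, where $C$ depends only on
$n$.

\section{The hypersurface of a polyhedral domain.}

Let $\theta_1,\theta_2,\ldots$ be a dense sequence of distinct points of $\Sp^{n-1}$, and
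let $c_j\geq0$ tend to infinity. Define
$$
\xi_j=(1,\theta_j),\qquad \ell_j(x)=\theta_j\cdot x-c_j,\qquad
\tau_j(X)=x_0-\ell_j(x)=c_j-\me{X}{\xi_j}.
$$
With $\sigma_{jk}=|\theta_j-\theta_k|$ we have $\me{\xi_j}{\xi_k}=-\sigma_{jk}^2/2$. The
function $\psi_0=\max_j\ell_j$ is locally a maximum of finitely many affine functions, and
$$
D=\{x_0>\psi_0(x)\}=\{\tau_j>0\mbox{ for all }j\}
$$
is a regular domain. Let $M$ be the hypersurface given by Theorem \ref{known}.

\begin{pro}\label{gauss}
$M$ is a Hadamard manifold with sectional curvature in $[-H^2/4,0)$, and its Gauss map is
an $H$-Lipschitz harmonic diffeomorphism onto $\Hy^n$.
\end{pro}

\begin{proof}
If $M$ contained a line with direction $V$, each $\tau_j$ would be positive on it. Then
$\me{V}{\xi_j}=0$ for all $j$, so $V=0$. Hence $0<S\leq H$. This gives the Lipschitz bound
and, by the Gauss equation, the curvature bounds.

The Hessian of $\psi$ is positive definite, so $\nabla\psi$ is a diffeomorphism onto an
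open subset of the unit ball. Let $|y|<1$. As $\psi>\psi_0$ and the $\theta_j$ are dense,
$\psi(x)-y\cdot x$ tends to $+\infty$ with $|x|$. At its minimum, $\nabla\psi=y$. Therefore
$N=(1,\nabla\psi)/\sqrt{1-|\nabla\psi|^2}$ is a diffeomorphism onto $\Hy^n$.
\end{proof}

Put $\varphi_j=-\me{N}{\xi_j}>0$. The next lemma is all that we will need to know about
the position of $M$ in $D$.

\begin{lem}\label{position}
\begin{enumerate}
\item On $M$ we have $\tau_j\geq\varphi_j/H$ for every $j$.
\item If $p\in D$, $X\in M$ and $X-p$ is future timelike, then $X-p$ has length at most
$n/H$.
\item The map $(X,t)\mapsto X+tN(X)$ is a diffeomorphism from $M\times(0,\infty)$ onto the
region above $M$. In these coordinates the metric of $\Lo$ is $g_t-dt^2$, where
$g\leq g_t\leq(1+Ht)^2g$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\xi_j$ is null, the gradient of $\tau_j$ on $M$ has length $\varphi_j$. Also
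$\nabla\varphi_j=S\,\nabla\tau_j$, so $|\nabla\varphi_j|\leq H\varphi_j$. Starting at $X$,
follow $-\nabla\tau_j$ at unit speed. This is possible for all time, because $M$ is
complete. At time $t$ we have $\varphi_j\geq\varphi_j(X)e^{-Ht}$, so $\tau_j$ decreases by
at least $\varphi_j(X)/H$ in total. It remains positive, which proves 1.

In 2, each future causal ray from $p$ meets $M$ once, and transversally. Thus the causal
future of $p$ cuts $M$ in a compact set, on which the Lorentzian distance from $p$ has a
maximum $l>0$. At a maximum point $X-p=lN$, and the Hessian of $\me{X-p}{X-p}$ on $M$,
which is $2(I-lS)$, is nonnegative. Taking the trace, $lH\leq n$.

A point $q$ above $M$ belongs to $D$. Maximizing the distance to $q$ over the part of $M$
in its past, in the same way, we find $q=X+tN(X)$ with $t>0$. Suppose that also
$q=X'+t'N(X')$, and let $\kappa=-\me{N(X)}{N(X')}\geq1$. Convexity gives
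$\me{X'-X}{N(X)}\leq0$, that is, $\kappa t'\leq t$. Likewise $\kappa t\leq t'$. So
$\kappa=1$, $t=t'$ and $X=X'$. Finally, $g_t$ is the pullback of $g$ by $I+tS$, which
proves 3.
\end{proof}

\section{Prescribing the intrinsic geometry.}

Throughout this section $f$ is admissible, $f'$ is unbounded, and $f(\rho)=\rho$ on
$[0,9]$. Then $\delta=1$ on $[0,9]$, $\delta$ tends to zero, and
\begin{equation}\label{nine}
R\,\delta(R)\geq9\qquad\mbox{for }R\geq9 .
\end{equation}
Let $R_0=0$, and for $m\geq1$ choose $R_m$ with $\delta(R_m)=2^{-m}$. By (\ref{model}),
$R_{m+1}\geq16R_m$. Hence the numbers $C_m=4^{-m}R_m$ satisfy $C_0=0$ and
$C_{m+1}\geq4C_m$.

Choose finite sets $\Theta_0\subseteq\Theta_1\subseteq\cdots$ in $\Sp^{n-1}$ such that
$\Theta_m$ is maximal among the sets whose points are at mutual distance at least $2^{-m}$.
Every point of the sphere is then within $2^{-m}$ of $\Theta_m$. Let $\{\theta_j\}$ be the
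union of these sets, and put $c_j=C_m$, where $m$ is the first index with
$\theta_j\in\Theta_m$. Take $H=2^{10}n$, and let $M$ be the corresponding hypersurface of
Section 3.

\begin{pro}\label{bilip}
$M$ is bi-Lipschitz homeomorphic to $P_f$, with a constant depending only on $n$.
\end{pro}

We will place an explicit spacelike graph $Q$ above $M$ and compare it with both $M$ and
$P_f$. We begin with the cells
$$
V_j=\{x\in\R^n:\ \psi_0(x)=\ell_j(x)\}.
$$
For $x=R\theta$ with $|\theta|=1$, let
$$
E_j(x)=R-\ell_j(x)=\tfrac12R\,|\theta-\theta_j|^2+c_j .
$$
Thus $x\in V_j$ exactly when $E_j(x)$ is the least of these numbers.

\begin{lem}\label{cells}
Let $x=R\theta\in V_j$ and $\delta=\delta(R)$. Then $E_j(x)\leq6R\delta^2$. If $R>0$, then
$|\theta-\theta_j|\leq\min\{1,4\delta\}$. If $x$ also belongs to $V_k$, $k\neq j$, then
$\sigma_{jk}\geq\delta/4$.
\end{lem}

\begin{proof}
Let $R_m\leq R\leq R_{m+1}$, so that $2^{-m-1}\leq\delta\leq2^{-m}$. Comparing $\theta_j$
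with the point of $\Theta_m$ closest to $\theta$, we get
$$
E_j(x)\leq\tfrac12\,4^{-m}R+C_m\leq\tfrac32\,4^{-m}R\leq6R\delta^2 .
$$
Comparing with $\Theta_0$ we get $E_j(x)\leq R/2$. These two inequalities give the bounds
on $|\theta-\theta_j|$. Moreover $c_j\leq\frac32\,4^{-m}R_{m+1}=6C_{m+1}<C_{m+3}$, so
$\theta_j\in\Theta_{m+2}$. The same is true of $\theta_k$, and so
$\sigma_{jk}\geq2^{-m-2}\geq\delta/4$.
\end{proof}

Each cell is a union of parallel rays. To see this, define on $V_j$
$$
s(x)=\min_{k\neq j}\frac{2(\ell_j(x)-\ell_k(x))}{\sigma_{jk}^2}\geq0,\qquad
b(x)=x-s(x)\,\theta_j,
$$
and let $V_{jk}\subseteq V_j$ be the set where the minimum is attained at $k$. Since
$c_k\to\infty$, the $V_{jk}$ form a locally finite closed cover of $\R^n$. The derivative
of $\ell_j-\ell_k$ in the direction $\theta_j$ is $\sigma_{jk}^2/2$. Hence, for
$x\in V_{jk}$, the point $b$ lies in $V_j\cap V_k$ and the whole ray
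$b+[0,\infty)\theta_j$ lies in $V_{jk}$. Where two cells meet we have $s=0$ and $b=x$. So
$s$ and $b$ are well defined and continuous on $\R^n$, and affine on each $V_{jk}$.

Now put
\begin{equation}\label{defQ}
\eta=\frac{\delta(|b|)}{32},\qquad \tau=\frac{1}{s+1/\eta},\qquad v=-\log\tau,
\end{equation}
and let $Q$ be the graph of $\psi_0+\tau$. Its point over $x\in V_j$ is
\begin{equation}\label{q}
q=\hat b+s\,\xi_j+\tau e_0,\qquad\mbox{where }\hat b=(\psi_0(b),b).
\end{equation}
Consequently
\begin{equation}\label{tauq}
\tau_j(q)=\tau,\qquad
\tau_l(q)=\tau+\tau_l(\hat b)+\tfrac12\,s\,\sigma_{jl}^2\quad\mbox{for all }l.
\end{equation}

We collect some estimates at a point of $V_{jk}$. Write $\delta=\delta(|b|)$ and
$\sigma=\sigma_{jk}$. By Lemma \ref{cells},
\begin{equation}\label{small}
\tau\leq\eta\leq\sigma/8 .
\end{equation}
Let $w$ be the projection of $x$ onto $\theta_j^\perp$, and let $\Pi$ be the orthogonal
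complement of $\xi_j$ and $\xi_k$ in $\Lo$. A vector $Z\in\Pi$ has the form
$Z=Z_0\,\xi_j+(0,z)$ with $z\perp\theta_j$, and $Z_0\sigma^2/2=(\theta_k-\theta_j)\cdot z$.
Therefore
\begin{equation}\label{Pi}
|Z|=|z|,\qquad |Z_0|\leq2|Z|/\sigma .
\end{equation}
This applies to $d\hat b$, for which $z=dw$. So its time component
$\beta=\theta_j\cdot db$ satisfies
\begin{equation}\label{beta}
|\beta|\leq 2|dw|/\sigma\leq8|dw|/\delta,
\end{equation}
and $|db|\leq9|dw|/\delta$. The function $\eta$ is constant where $|b|\leq9$. Elsewhere
(\ref{model}) and (\ref{nine}) give
\begin{equation}\label{eta}
|d\log\eta|\leq\frac{|db|}{4|b|}\leq\frac{9\,|dw|}{4\,\delta\,|b|}\leq\frac{|dw|}{4}.
\end{equation}
As $b$ depends only on $w$, the functions $(w,v)$ are coordinates on $V_{jk}$. We will
compare all our metrics with the flat metric
$$
g_{jk}=|dw|^2+dv^2 .
$$

\begin{lem}\label{metricQ}
On $V_{jk}$ we have $\frac12\,g_{jk}\leq\me{dq}{dq}\leq3\,g_{jk}$. In particular, no two
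points of $Q$ lie on a timelike line.
\end{lem}

\begin{proof}
From (\ref{defQ}) and (\ref{q}),
\begin{equation}\label{dq}
dq=d\hat b+\left(\frac{dv}{\tau}+\frac{d\log\eta}{\eta}\right)\xi_j-\tau\,dv\;e_0 .
\end{equation}
Since $\me{d\hat b}{\xi_j}=0$, $\me{d\hat b}{e_0}=-\beta$ and $\me{\xi_j}{e_0}=-1$,
$$
\me{dq}{dq}=|dw|^2+(2-\tau^2)\,dv^2+2\left(\tau\beta+\frac{\tau}{\eta}\,d\log\eta\right)dv .
$$
By (\ref{small}), (\ref{beta}) and (\ref{eta}), the last term is at most
$|dw|\,|dv|\leq g_{jk}/2$ in absolute value. This proves the inequalities. All the pieces
of $Q$ are thus spacelike, so $\psi_0+\tau$ is $1$-Lipschitz.
\end{proof}

\begin{lem}\label{above}
$Q$ lies strictly above $M$.
\end{lem}

\begin{proof}
Let $q$ be the point of $Q$ over $x\in V_j$. With $\varepsilon=2^{-20}$, consider
$$
p=q-\frac{\tau}{2}\,e_0-\frac{\varepsilon}{\tau}\,\xi_j .
$$
The vector $q-p$ is future timelike, of length
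$\sqrt{\varepsilon+\tau^2/4}>2^{-10}=n/H$. Adding a positive multiple of $e_0$ makes it
longer. So, by part 2 of Lemma \ref{position}, it suffices to show that $p\in D$.

By (\ref{tauq}), for every $l$,
$$
\tau_l(p)=\frac{\tau}{2}+\tau_l(\hat b)-\frac12\left(\frac{\varepsilon}{\tau}-s\right)
\sigma_{jl}^2,
$$
where $\tau_l(\hat b)\geq0$. This is positive if $s\geq\varepsilon/\tau$. Assume then that
$s<\varepsilon/\tau$. From $1/\tau=s+1/\eta$ we obtain $\tau>\eta/2$ and
$\varepsilon/\tau-s\leq\varepsilon/\eta$. Hence
$$
\tau_l(p)>\frac{\eta}{4}+\tau_l(\hat b)-\frac{\varepsilon\,\sigma_{jl}^2}{2\eta}.
$$
Write $b=R\theta$ and $\delta=\delta(R)=32\eta$. If $\sigma_{jl}\leq16\delta$, the term
subtracted is at most $2^{17}\varepsilon\eta<\eta/4$, and $\tau_l(p)>0$.

If $\sigma_{jl}>16\delta$, then $\delta<1$ and so $R>9$. Lemma \ref{cells} gives
$|\theta-\theta_l|\geq\frac34\sigma_{jl}$, and
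$$
\tau_l(\hat b)=E_l(b)-E_j(b)\geq\frac{9}{32}R\,\sigma_{jl}^2-6R\delta^2
\geq\frac{R\,\sigma_{jl}^2}{4}\geq\frac{9\,\sigma_{jl}^2}{4\delta},
$$
where we used (\ref{nine}). This exceeds
$\varepsilon\sigma_{jl}^2/(2\eta)=16\,\varepsilon\sigma_{jl}^2/\delta$. Again
$\tau_l(p)>0$.
\end{proof}

By Lemmas \ref{position} and \ref{above}, we can write $q=X+tN(X)$ for a unique $X\in M$
and $t>0$. This defines a continuous map $\Phi:\R^n\to M$, $\Phi(x)=X$.

\begin{lem}\label{Phi}
$\Phi$ is a homeomorphism, and $\Phi^*g\approx g_{jk}$ on $V_{jk}$.
\end{lem}

\begin{proof}
A normal ray of $M$ meets $Q$ at most once, by Lemma \ref{metricQ}. It starts below $Q$.
Along it $x_0-\psi_0=\min_l\tau_l$ tends to infinity, while $x_0-\psi_0\leq1$ on $Q$. So
it does meet $Q$. Thus $\Phi$ is bijective, and it is a homeomorphism by invariance of
domain.

Fix $x\in V_{jk}$. The main point is that $t$ is bounded and that $Q$ has bounded slope
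with respect to $N=N(X)$. Part 1 of Lemma \ref{position} gives, for every $l$,
\begin{equation}\label{phi}
\tau_l(q)=\tau_l(X)+t\varphi_l\geq(t+1/H)\,\varphi_l .
\end{equation}
On the other hand $\tau_k(\hat b)=0$ and $s\tau\leq1$. So (\ref{tauq}) and (\ref{small})
give
\begin{equation}\label{prod}
\tau_j(q)\,\tau_k(q)\leq\tau^2+\sigma^2/2\leq\sigma^2 .
\end{equation}
Decompose
$$
N=Z+\frac{2\varphi_k}{\sigma^2}\,\xi_j+\frac{2\varphi_j}{\sigma^2}\,\xi_k,\qquad Z\in\Pi .
$$
From $\me{N}{N}=-1$, (\ref{phi}) and (\ref{prod}),
$$
1+|Z|^2=\frac{4\varphi_j\varphi_k}{\sigma^2}\leq\frac{4}{(t+1/H)^2}.
$$
Hence $t\leq2$ and $|Z|\leq2H$. We also have $\varphi_j\leq H\tau$ and
$\tau\varphi_k\leq H\sigma^2$. Together with (\ref{small}) and (\ref{Pi}), this bounds the
time component $N_0$ of $N$:
$$
\tau N_0\leq\frac{2\tau}{\sigma}\,|Z|+\frac{2\tau\varphi_k}{\sigma^2}
+\frac{2\tau\varphi_j}{\sigma^2}\leq\frac H2+2H+\frac{H}{32}\leq3H .
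$$
Now $dt=-\me{dq}{N}$. Using (\ref{dq}) and (\ref{eta}),
$$
|dt|\leq|Z|\,|dw|+\frac{\varphi_j}{\tau}\,|dv|+\frac{\varphi_j}{\eta}\,|d\log\eta|
+\tau N_0\,|dv|\leq4H\,(|dw|+|dv|).
$$
By part 3 of Lemma \ref{position}, $g_t(dX,dX)=\me{dq}{dq}+dt^2$. Lemma \ref{metricQ} and
the last estimate show that this is $\approx g_{jk}$. Since $t\leq2$, we have
$g_t\approx g$, and the lemma follows.
\end{proof}

It remains to recognize the metrics $g_{jk}$ inside $P_f$. This is done by
reparametrizing the rays of each cell.

\begin{lem}\label{G}
There is a homeomorphism $G:\R^n\to\R^n$, smooth on each $V_{jk}$ and preserving it, such
that $G^*g_f\approx g_{jk}$ on $V_{jk}$. Here $g_f$ is the metric (\ref{model}), with
$R=|x|$.
\end{lem}

\begin{proof}
First we rewrite $g_f$ at a point $x=R\theta\neq0$ of $V_j$. Let $y=\theta_j\cdot x$, and
for a unit vector $e$ consider the norm
$$
\|V\|_e^2=\delta(R)^2(e\cdot V)^2+|V-(e\cdot V)e|^2 .
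$$
Then $g_f(V,V)=\|V\|_\theta^2$. By Lemma \ref{cells}, $|\theta-\theta_j|\leq4\delta(R)$,
so $\|V\|_\theta$ and $\|V\|_{\theta_j}$ differ by at most $12\,\delta(R)|V|$. Both norms
are at least $\delta(R)|V|$, so they are comparable. Moreover $|\theta-\theta_j|\leq1$.
Hence $R/2\leq y\leq R$ and $\delta(R)\leq\delta(y)\leq2\delta(R)$. Therefore
\begin{equation}\label{gf}
g_f\approx|dw|^2+\delta(y)^2dy^2\qquad\mbox{on }V_j .
\end{equation}
This is also true at the origin, where both sides are Euclidean.

Extend $f$ to an odd function. For $x=b+s\theta_j\in V_j$, let $G(x)$ be the point of the
ray $b+[0,\infty)\theta_j$ whose coordinate $y=\theta_j\cdot G(x)$ satisfies
$$
f^{-1}(y)-f^{-1}(\theta_j\cdot b)=\log(1+\eta s)=v+\log\eta .
$$
The map $G$ is a homeomorphism of each ray and fixes its origin. So it is well defined
where cells meet. Both $G$ and its inverse are given on each $V_{jk}$ by smooth formulas,
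and $G$ does not change $w$. As $(f^{-1})'=\delta$, differentiation gives
$$
\delta(y)\,dy=dv+d\log\eta+\delta(\theta_j\cdot b)\,\beta .
$$
Since $\delta(\theta_j\cdot b)\leq2\delta(|b|)$, it follows from (\ref{beta}) and
(\ref{eta}) that $|\delta(y)\,dy-dv|\leq17\,|dw|$. With (\ref{gf}) at the point $G(x)$,
this proves the lemma.
\end{proof}

\noindent{\it Proof of Proposition \ref{bilip}.} By Lemmas \ref{Phi} and \ref{G}, the map
$\Phi\circ G^{-1}$ is a homeomorphism from $P_f$ onto $M$. It is smooth on each set of the
locally finite closed cover $\{V_{jk}\}$, and there it pulls $g$ back to a form
$\approx g_f$. So it is bi-Lipschitz, with a constant depending only on $n$.
\hfill$\square$

\section{Harmonic diffeomorphisms.}

We can now assemble the pieces.

\begin{teo}\label{main}
Let $n\geq2$, and let $f$ be admissible with $f'$ unbounded. There exist a Hadamard
manifold $M^n$ of bounded negative sectional curvature and a Lipschitz harmonic
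diffeomorphism from $M$ onto $\Hy^n$, such that $M$ is bi-Lipschitz homeomorphic to $P_f$.
The bi-Lipschitz constant depends only on $n$.
\end{teo}

\begin{proof}
Replacing $f(\rho)$ by $\lambda f(\rho/\lambda)$ preserves admissibility and rescales $P_f$
by $\lambda$. Rescaling the source of a harmonic map keeps it harmonic. So we may assume
that $f(\rho)=\rho$ on $[0,9]$. The hypersurface $M$ of Section 4 and its Gauss map then
have the required properties, by Propositions \ref{gauss} and \ref{bilip}.
\end{proof}

\begin{cor}\label{type}
Let $n\geq2$, and let $\omega(r)$ be any nondecreasing function tending to infinity. There
is a harmonic diffeomorphism onto $\Hy^n$ from a Hadamard manifold $M$ of bounded
curvature such that
\begin{enumerate}
\item $M$ is quasiconformally homeomorphic to $\R^n$, and hence not to $\Hy^n$,
\item the balls of radius $r$ about a fixed point of $M$ have volume at most
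$\omega(r)\,r^n$ for large $r$,
\item every positive harmonic function on $M$ is constant.
\end{enumerate}
\end{cor}

\begin{proof}
There are admissible functions whose derivative tends to infinity more slowly than any
given function. One keeps $f'$ constant on long intervals, and doubles it between them
gradually enough that $4ff''\leq(f')^2$. We show that the manifold of Theorem \ref{main}
has the three properties when $f'$ grows slowly enough. Note that
$\rho\leq f(\rho)\leq\rho f'(\rho)$.

If $f'(\rho)\leq\log\rho$ for large $\rho$, then $\int^\infty d\rho/f=\infty$. The radial
coordinate $\exp\int_1^\rho d\rho/f$ then shows that $P_f$ is conformal to $\R^n$. So $M$
is quasiconformal to $\R^n$. It is not quasiconformal to $\Hy^n$, because $\R^n$ is not
quasiconformal to a ball \cite{V}.

The ball of radius $r$ in $M$ about the image of the origin has volume at most
$C\,r^nf'(Cr)^{n-1}$, with $C=C(n)$. This gives 2.

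For 3, use $(\rho,\theta)$ as Euclidean polar coordinates on $M$, through the bi-Lipschitz
map, and let $B_r=\{\rho<r\}$. Suppose that $f'(r)\leq m$. A positive harmonic function
$u$ on $M$ is then a weak solution in $B_r$ of an equation in divergence form whose
ellipticity depends only on $n$ and $m$. The Harnack inequality and the H\"older estimate
\cite[Chapter 8]{GT} give, for $r\geq4m$,
$$
\operatorname{osc}_{B_m}u\leq A_m\,(m/r)^{\alpha_m}\,u(0),
$$
where $A_m,\alpha_m>0$ depend only on $n$ and $m$. Choose $r_m\geq4m$ with
$A_m(m/r_m)^{\alpha_m}\leq1/m$. These radii do not depend on $f$, so we may require that
$f'(r_m)\leq m$ for all large $m$. Letting $m$ tend to infinity, $u$ is constant.
\end{proof}

When $n=2$, property 1 says that $M$ is conformally $\C$, and we recover \cite{CR}.

Finally, we show that the hypothesis on $f'$ cannot be removed. If $f'$ is bounded, then
$P_f$ is bi-Lipschitz to $\R^n$, and the following theorem applies. Its proof counts
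subharmonic functions with disjoint supports, in the spirit of Li and Wang \cite{LW}.

\begin{teo}\label{converse}
Let $M$ be a Riemannian manifold bi-Lipschitz homeomorphic to $\R^n$, $n\geq2$. No harmonic
map $F:M\to\Hy^n$ of polynomial growth is surjective. In particular, there is no Lipschitz
harmonic diffeomorphism from $M$ onto $\Hy^n$.
\end{teo}

\begin{proof}
Identify $M$ with $\R^n$, and let $B_r$ be the Euclidean ball of radius $r$ about the
origin. Assume that $F$ is surjective and that
$\operatorname{dist}(F(x),F(0))\leq C(1+|x|)^d$. By the local maximum principle
\cite[Theorem 8.17]{GT}, there is a constant $A$ such that
$$
\sup_{B_r}u\leq A\left(\frac{|\{u>0\}\cap B_{2r}|}{|B_{2r}|}\right)^{1/2}\sup_{B_{2r}}u
$$
for every $r>0$ and every nonnegative subharmonic function $u$ on $M$. Fix an integer $l$
with $A/\sqrt l<4^{-d}$.

Choose $2l$ disjoint open half-spaces in $\Hy^n$, and let $u_i$ be the distance from $F$ to
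the complement of the $i$-th one. These complements are convex, so the $u_i$ are
subharmonic. The sets $\{u_i>0\}$ are disjoint and, by surjectivity, nonempty. For each
$r$, at least $l$ of them occupy at most a fraction $1/l$ of $B_{2r}$. Hence
$J(r)=\prod_i\sup_{B_r}u_i$ satisfies
$$
J(2r)\geq(\sqrt l/A)^l\,J(r),\qquad\mbox{where }(\sqrt l/A)^l>2^{2ld}.
$$
But $J(r)>0$ for large $r$, and $J(r)=O(r^{2ld})$. This is a contradiction.
\end{proof}

\end{document}
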